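\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mueff}{\mu_{\mathrm{eff}}}

\title{A short elementary proof of Bugeaud's irrationality measures\\
for real and $p$-adic roots of rational numbers close to $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bugeaud derived effective irrationality measures for the $n$-th root of a
rational number close to $1$ from sharp estimates for linear forms in two
logarithms. We prove his result directly, under the same hypotheses and with a
slightly smaller constant. The proof is a stripped-down interpolation
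determinant argument, which needs only the Vandermonde determinant and the
exponential series. With the binomial series in place of the latter, the same
determinant and the same parameters give his $p$-adic theorem as well.
\end{abstract}

\section{Introduction}

Let $\xi$ belong to $\R$ or to $\Q_p$. We write $\mueff(\xi)$ for the infimum of
the numbers $\mu$ for which one can compute a constant $C>0$ such that
\[
\Bigl|\xi-\frac xy\Bigr|>C\max\{|x|,|y|\}^{-\mu}
\]
for all fractions $x/y\ne\xi$, the absolute value on the left being that of the
ambient field. For real $\xi$, one may equivalently replace the maximum by $|y|$.

For an algebraic number $\xi$ of degree $d$, Liouville's inequality reads
$\mueff(\xi)\le d$. Feldman \cite{Feld71} showed that it is strict when
$d\ge3$, but the gain is in general very small. Much more is known about
$\sqrt[n]{a/b}$ when $a/b$ is near $1$. Bombieri and Mueller \cite{BoMu83}
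obtained exponents close to $2$, provided that $b$ is extremely large in terms
of $n$. No such proviso appears in the following result of Bugeaud
\cite[Theorem 2.1]{Bu18}.

\begin{theoremB}
Suppose that the integers $a,b,n$ satisfy $16<b<a<6b/5$ and $n\ge3$, and write
$a-b=a^{1-\eta}$. Then
\begin{equation}\label{eq:B}
\mueff\bigl(\sqrt[n]{a/b}\,\bigr)\le
\frac{35.1}{\eta}\max\Bigl\{\frac{\log 2n}{\eta\log a},10\Bigr\}^2.
\end{equation}
\end{theoremB}

In \cite{Bu18}, Theorem B is deduced from the lower bound of Laurent, Mignotte
and Nesterenko \cite{LMN} for linear forms in two logarithms, and its $p$-adic
counterpart is deduced from \cite{Bu99}. Almost all the work lies in these two
papers. Textbook proofs of two-logarithm estimates are given in
\cite[Chapters 11 and 12]{BuLiv}. Roots of high order have also been treated
without logarithms, by the Thue--Siegel method \cite{Bo93,BoCo03} and by the
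holonomy bounds of Calegari, Dimitrov and Tang \cite{CDT}. As far as we know,
neither approach has produced \eqref{eq:B}; for instance, the estimate for
$\sqrt[n]2$ in \cite{CDT} is of order $\sqrt{n(\log n)^3}$.

This note contains a complete proof of Theorem B and of its $p$-adic counterpart
which quotes no transcendence estimate. The underlying method is not new. It is
Schneider's method, in the form of Laurent's interpolation determinants
\cite{Lau94}. Up to the ranges of the indices, our matrix is that of \cite{LMN},
and Lemma \ref{lem:rank} is an easy case of the elimination argument behind
Nesterenko's zero lemma in that paper. Lemma \ref{lem:det} is a form of
Laurent's principle that interpolation determinants are small. The idea of
exploiting closeness to $1$ is Shorey's \cite{Sho74}. Recently, Lombardo
\cite{Lom26} also tailored Laurent's determinant to a special linear form, with
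one index confined to a short interval as it is below. He refines the estimates
in order to sharpen the constants, whereas we seek to remove steps.

The simplifications, compared with the route through \cite{LMN} and \cite{Bu99},
are as follows.
\begin{itemize}
\item The error made in replacing the root by a fraction is put into the Taylor
remainder. One multilinear expansion then bounds the determinant, without the
Schwarz lemma or any other complex analysis.
\item Denominators are cleared one row at a time, and factorials are handled by
$S^k/k!\le\e^S$. This removes the combinatorial lemma on the exponents occurring
in the determinant, as well as the estimates for products of factorials.
\item Whenever Liouville's inequality does not already suffice, the
interpolation points are distinct. There is no degenerate case, and
multiplicative independence plays no role.
\item The real and $p$-adic proofs use the same parameters and end with the same
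inequality, which is checked by hand. No $p$-adic logarithm or exponential is
needed.
\end{itemize}
The results are stated in Sections 2 and 3 and proved in Sections 4 and 5. We do
not revisit the application to Thue--Mahler equations given in \cite{Bu18}, nor
the variant \cite[(5.3)]{Bu18} of \eqref{eq:B}, which is linear in $\log n$ but
has much larger constants.

\section{Irrationality measures for real roots}

The proof leads naturally to the following statement.

\begin{theorem}\label{th:real}
Let $a,b,n,\eta$ be as in Theorem B. For every odd integer $T$ with
\begin{equation}\label{eq:T}
T\ge2+\frac{2\log n}{\eta\log a},
\end{equation}
we have
\[
\mueff\bigl(\sqrt[n]{a/b}\,\bigr)\le\frac{2T(3T+1)}{\eta}.
\]
\end{theorem}

An explicit lower bound for $|\sqrt[n]{a/b}-x/y|$ is displayed in
\eqref{eq:explicit}. By choosing $T$, we recover Bugeaud's theorem.

\begin{corollary}\label{cor:real}
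Theorem B holds, even with $35.04$ in place of $35.1$.
\end{corollary}

If $a^\eta\ge n^2$, then $T=3$ is allowed and gives the bound $60/\eta$, where
\eqref{eq:B} gives $3510/\eta$. We do not claim that such a numerical gain is
beyond the reach of the general theorems of \cite{LMN}.

\section{Irrationality measures for $p$-adic roots}

Let $a>b\ge1$ and $n\ge3$ be integers, and let $p$ be a prime factor of $a-b$
which does not divide $abn$. We normalize $|\cdot|_p$ by $|p|_p=1/p$. By Hensel's
lemma there is a unique $\xi$ in $\Q_p$ with $\xi^n=a/b$ and $|\xi-1|_p<1$.

\begin{theorem}\label{th:padic}
In this setting, write $|a-b|_p^{-1}=a^\eta$ and suppose that $a^\eta\ge4$. For
every odd integer $T$ satisfying \eqref{eq:T}, we have
\[
\mueff(\xi)\le\frac{2T(3T+1)}{\eta}.
\]
\end{theorem}

The next corollary contains \cite[Theorem 3.1]{Bu18}, where the constant is $53.8$.

\begin{corollary}\label{cor:padic}
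Under the hypotheses of Theorem \ref{th:padic},
\[
\mueff(\xi)\le\frac{52}{\eta}\max\Bigl\{\frac{\log 2n}{\eta\log a},4\Bigr\}^2.
\]
\end{corollary}

\section{Proof of Theorem \ref{th:real}}

We need two lemmas. The first supplies a non-zero determinant and the second
shows that it is small.

\begin{lemma}\label{lem:rank}
Let $\alpha\ne0$ and $\beta>1$ be real numbers. Let $K,L,R,S,n$ be positive
integers with $R\le n$ and $N:=K(2L+1)\le2R(S-L)$. The matrix with entries
\[
\binom{r+ns}{k}(\alpha^r\beta^s)^\ell,
\]
with rows indexed by $0\le k<K$, $|\ell|\le L$ and columns indexed by $0\le r<R$,
$-S\le s<S$, has rank $N$.
\end{lemma}

\begin{proof}
A linear relation between the rows gives polynomials $P_\ell$ of degree less
than $K$, not all zero, such that
\begin{equation}\label{eq:relation}
\sum_\ell P_\ell(r+ns)(\alpha^r\beta^s)^\ell=0
\qquad(0\le r<R,\ -S\le s<S).
\end{equation}
Keep only the $t\le 2L+1$ indices $\ell$ for which $P_\ell\neq0$, and put
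\[
D(X)=\det\bigl(P_\ell(X+nj)\,\beta^{\ell j}\bigr)_{\ell,\ 0\le j<t}.
\]
Its coefficient in degree $\sum\deg P_\ell$ is the product of the leading
coefficients of the $P_\ell$ and of the Vandermonde determinant of the distinct
numbers $\beta^\ell$. Hence $D\ne0$, and clearly $\deg D<N$.

Let $0\le r<R$ and $-S\le s<S-2L$. The equations \eqref{eq:relation} at
$(r,s),\dots,(r,s+t-1)$ form a linear system with determinant $D(r+ns)$ and with
the non-zero solution $((\alpha^r\beta^s)^\ell)_\ell$. Thus $D(r+ns)=0$. As
$R\le n$, this gives $2R(S-L)\ge N$ distinct roots of $D$, a contradiction.
\end{proof}

Below, $\|\cdot\|$ denotes the maximum norm.

\begin{lemma}\label{lem:det}
Let $E>1$, and let $v_0,\dots,v_{N-1}$ be vectors of norm at most $1$ in $\R^N$.
Suppose that the rows of an $N\times N$ determinant $\Delta$ can be written as
\[
\sum_{\nu=0}^{N-1}c_{i\nu}v_\nu+w_i,\qquad\text{with}\quad
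|c_{i\nu}|\le M_iE^{-\nu},\quad\|w_i\|\le M_iE^{-(N-1)}\qquad(1\le i\le N).
\]
Then
\[
|\Delta|\le(N+1)^{2N}E^{-N(N-1)/2}M_1\cdots M_N.
\]
The same holds over $\Q_p$, without the factor $(N+1)^{2N}$.
\end{lemma}

\begin{proof}
By multilinearity, $\Delta$ is the sum of the $(N+1)^N$ determinants obtained by
choosing one summand in each row. Give $c_{i\nu}v_\nu$ the weight $\nu$ and
$w_i$ the weight $N-1$. In a non-zero determinant no $v_\nu$ is chosen twice, so
the weights add up to at least $0+1+\dots+(N-1)$. Each of these determinants is
therefore at most $N!\,E^{-N(N-1)/2}M_1\cdots M_N$ in absolute value. Over
$\Q_p$, the ultrametric inequality removes the factors $N!$ and $(N+1)^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:real}]
Put $\beta=a/b$, $\xi=\sqrt[n]\beta$ and
\[
E=a^\eta,\qquad T=2L+1,\qquad R=\lceil3T/\eta\rceil.
\]
Since $0<\eta\le1$, we have $T\ge3$ and $9\le R\le(3T+1)/\eta$. It suffices to
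show that $\mueff(\xi)\le2RT$. By Liouville's inequality $\mueff(\xi)\le n$, we
may assume that $R\le n$.

Let $\alpha=x/y$ be a fraction, let $H=\max\{|x|,|y|\}$, and set
\[
Q=100+\Bigl\lfloor\frac{\log H}{\log E}\Bigr\rfloor,\qquad
K=2RQ,\qquad S=T(Q+1),\qquad N=KT.
\]
Then $H\le E^Q\le E^{100}H$ and $N\ge5400$. We shall prove that
$|\xi-\alpha|>E^{-N}/N$. As $N=2RTQ$ and $\log E>1$, this yields
\begin{equation}\label{eq:explicit}
\Bigl|\xi-\frac xy\Bigr|>\frac{(E^{100}H)^{-2RT}}{2RT(100+\log H)},
\end{equation}
and the theorem follows.

Suppose then that $|\xi-\alpha|\le E^{-N}/N$. In particular $\alpha\ne0$, and the
matrix of Lemma \ref{lem:rank} has a non-zero $N\times N$ minor $\Delta$. Summing
over its rows, we have
\[
\sum k=\frac{N(K-1)}2,\qquad\sum|\ell|=KL(L+1)\le\frac{NT}4.
\]
Condition \eqref{eq:T} says that $nE\le E^{T/2}$, whence
\begin{equation}\label{eq:gain}
E^{-N(N-1)/2}\prod_{k,\ell}(nE)^k\le E^{-N(N-1)/2+N(N-T)/4}\le E^{-N^2/4}.
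\end{equation}

\medskip\noindent\emph{Lower bound.}
Multiply the row $(k,\ell)$ by $(y^Ra^Sb^S)^{\ell}$ if $\ell\ge0$, and by
$(x^Ra^Sb^S)^{|\ell|}$ if $\ell<0$. All entries become integers, so $\Delta$
becomes a non-zero integer $\Delta'$. The multiplier has absolute value at most
$W^{|\ell|}$, where $W=H^Ra^{2S}$. Since $H\le E^Q$,
\begin{equation}\label{eq:W}
\prod_{k,\ell}W^{|\ell|}\le W^{NT/4}\le\bigl(E^{N/8}a^{ST/2}\bigr)^N,
\end{equation}
and therefore
\begin{equation}\label{eq:lower}
|\Delta|^{1/N}\ge E^{-N/8}a^{-ST/2}.
\end{equation}

\medskip\noindent\emph{Upper bound.}
The hypotheses on $a$ and $b$ give
\[
a\ge18,\qquad E=\frac a{a-b}>6,\qquad E\log\beta\le E(\beta-1)=\beta<1.2.
\]
To the column $(r,s)$ attach $m=r+ns$ and $z=m/(nS)$, so that $|z|\le1$. Adding
to each row $(k,\ell)$ a combination of the rows $(k',\ell)$ with $k'<k$, we can
replace $\binom mk$ by $m^k/k!$ without changing $\Delta$. The entries are now
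\[
\frac{m^k}{k!}\,\xi^{\ell m}\,(\alpha/\xi)^{\ell r}
=f_{k,\ell}(z)\,(\alpha/\xi)^{\ell r},
\qquad\text{where}\quad
f_{k,\ell}(z)=\frac{(nSz)^k}{k!}\,\e^{\ell Sz\log\beta}.
\]
Because $S^k/k!\le\e^S$, the Taylor coefficients $c_\nu$ of $f_{k,\ell}$ at $0$
satisfy
\[
\sum_{\nu\ge0}|c_\nu|E^\nu=\frac{(nSE)^k}{k!}\,\e^{|\ell|SE\log\beta}
\le(nE)^k\e^{S+1.2|\ell|S}=:M_{k,\ell}.
\]
In particular, $|c_\nu|\le M_{k,\ell}E^{-\nu}$, $|f_{k,\ell}(z)|\le M_{k,\ell}$
and $\sum_{\nu\ge N}|c_\nu|\le M_{k,\ell}E^{-N}$. Moreover, from $|\ell r|\le N/4$
and $|\log(\alpha/\xi)|\le2E^{-N}/N$ we get
$|(\alpha/\xi)^{\ell r}-1|\le E^{-N}$. Consequently,
\[
\Bigl|f_{k,\ell}(z)(\alpha/\xi)^{\ell r}-\sum_{\nu<N}c_\nu z^\nu\Bigr|
\le2M_{k,\ell}E^{-N}\le M_{k,\ell}E^{-(N-1)}.
\]
Thus Lemma \ref{lem:det} applies, the coordinates of $v_\nu$ being the values of
$z^\nu$ in the $N$ columns. With \eqref{eq:gain}, it gives
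\begin{equation}\label{eq:upper}
|\Delta|^{1/N}\le(N+1)^2E^{-N/4}\e^{S+0.3ST}\le(N+1)^2E^{-N/4}a^{0.22ST},
\end{equation}
since $T\ge3$ and $\frac13+0.3<0.22\log18$.

\medskip\noindent\emph{Comparison.}
By \eqref{eq:lower} and \eqref{eq:upper},
\begin{equation}\label{eq:final}
E^{N/8}\le(N+1)^2a^{0.72ST}.
\end{equation}
But $a^T\le E^{R/3}$ by the choice of $R$, and $RS\le0.505N$ because $Q\ge100$.
So $a^{0.72ST}\le E^{0.1212N}$. As $E\ge4$ and $\frac18-0.1212>\frac1{300}$, we
arrive at $4^{N/300}\le(N+1)^2$. This is false for $N=5400$, since
$2^{36}>5401^2$, and hence for all $N\ge5400$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
Let $\lambda\ge10$ be the maximum in \eqref{eq:B}, and let $T$ be the least odd
integer with $T\ge2\lambda+2$. Then \eqref{eq:T} holds, $T<2\lambda+4\le2.4\lambda$
and $3T+1<7.3\lambda$. Hence $2T(3T+1)<35.04\lambda^2$.
\end{proof}

\section{Proof of Theorem \ref{th:padic}}

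We keep the parameters $\beta,E,L,R,H,Q,K,S,N,W$ of Section 4, with $\xi$ and
$\eta$ now as in Section 3.

\begin{proof}[Proof of Theorem \ref{th:padic}]
We have $4\le E\le a-b$, so $a\ge5$ and $0<\eta<1$. By the $p$-adic Liouville
inequality we may again assume that $R\le n$, and it suffices to rule out a
fraction $\alpha=x/y$ with $|\xi-\alpha|_p\le E^{-N}$. Such a fraction is
non-zero. Define the minor $\Delta$ and the non-zero integer $\Delta'$ as before.
The inequalities \eqref{eq:gain} and \eqref{eq:W} remain valid.

In $\Delta'$, replace $\binom mk$ by $m^k/k!$, where $m=r+ns$. The entries of the
row $(k,\ell)$ then have ordinary absolute value at most
$(nS)^kW^{|\ell|}/k!\le n^k\e^SW^{|\ell|}$. By \eqref{eq:W},
\begin{equation}\label{eq:arch}
|\Delta'|\le\bigl(N\e^SE^{N/8}a^{ST/2}\bigr)^N\prod_{k,\ell}n^k.
\end{equation}

To bound $|\Delta|_p$ we use its original entries
$\binom mk\xi^{\ell m}(\alpha/\xi)^{\ell r}$. The sum $1+\xi+\dots+\xi^{n-1}$ is
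congruent to $n$ modulo $p$, so it is a unit. Hence
$|\xi-1|_p=|\beta-1|_p=E^{-1}$, and $|\xi^\ell-1|_p\le E^{-1}$ for every integer
$\ell$. The polynomial $\binom Xk\binom Xj$ takes integer values at the integers,
so it is an integral combination of the $\binom X\nu$ with $\nu\le k+j$. The
binomial series therefore gives, for every integer $m$,
\[
\binom mk\xi^{\ell m}=\sum_{j\ge0}\binom mk\binom mj(\xi^\ell-1)^j
=\sum_{\nu\ge0}c_\nu\binom m\nu,\qquad|c_\nu|_p\le E^{k-\nu},
\]
with $c_\nu$ independent of $m$. Also $|(\alpha/\xi)^{\ell r}-1|_p\le E^{-N}$.
Thus Lemma \ref{lem:det} applies over $\Q_p$ with $M_{k,\ell}=E^k$, the
coordinates of $v_\nu$ being the values of $\binom m\nu$ in the $N$ columns. It
gives
\begin{equation}\label{eq:nonarch}
|\Delta'|_p\le|\Delta|_p\le E^{-N(N-1)/2}\prod_{k,\ell}E^k.
\end{equation}
Since $\Delta'$ is a non-zero integer, $|\Delta'|\,|\Delta'|_p\ge1$. From
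\eqref{eq:arch}, \eqref{eq:nonarch} and \eqref{eq:gain} we obtain
$E^{N/8}\le N\e^Sa^{ST/2}$. As $a^{0.22T}\ge5^{0.66}>\e$, this implies
\eqref{eq:final}, which was shown to be impossible for $E\ge4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:padic}]
Let $\lambda\ge4$ be the maximum in the statement. If $\lambda\le9/2$, take
$T=11$; then $2T(3T+1)=748<52\lambda^2$. Otherwise, take the least odd integer
$T\ge2\lambda+2$. Then $T<26\lambda/9$ and $3T+1<80\lambda/9$, so again
$2T(3T+1)<52\lambda^2$.
\end{proof}

\end{document}
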